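# Sequential Multi-hypothesis Testing in Multi-armed Bandit Problems: A Short Proof of Asymptotic Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker samples $K$ arms, each drawn from a vector exponential family, in order to decide which of $M$ sets contains their parameters. Both delay and changes of arm are charged. Prabhu, Bhashyam, Gopalan and Sundaresan showed that, given a continuous selection of optimal sampling proportions, a sluggish policy built on a modified generalised likelihood ratio meets a prescribed probability of false detection at asymptotically minimal cost. We give a short, self-contained proof of this theorem for the same policy. Its main ingredient is a convexity inequality that compares the log likelihood ratio with the accumulated relative entropy over the whole parameter space at once. This one comparison controls the averaged likelihood, the nearest alternative and the constrained estimate. The rest is a Chernoff bound and counting. The proof allows every exploration exponent in $(0,1)$, where the original needs $(1/2,1)$.

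## I. Introduction

The parameters $\eta=(\eta_1,\dots,\eta_K)$ of a $K$-armed bandit lie in one of the disjoint sets $\Theta_1,\dots,\Theta_M$. A decision maker observes one arm per round and must name the right set, with error probability at most $\alpha$. Each observation costs one unit, and each change of arm carries a further charge. This is a composite version of Chernoff's sequential design of experiments [2].

The main theorem of Prabhu et al. [1] says that the least expected cost grows as $\log(1/\alpha)/D^*(\eta)$, for a max-min relative entropy $D^*(\eta)$, and that their policy $\pi_{SMF}$ comes arbitrarily close to this rate. We reprove it without using any lemma of [1] or any tracking result from elsewhere.

### A. Remarks on the model assumptions

1. *Hypothesis sets.* As in [1], each $\Theta_m$ is only assumed open in its affine hull. It may be unbounded, nonconvex or of lower dimension. The arms need not be sub-Gaussian.

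2. *Degenerate instances.* These assumptions permit $D^*(\eta)=0$, although the argument in [1] takes it to be positive. We cover this case, with $1/0=\infty$.

3. *The iterated limit.* The theorem in [1] takes a limit in $\alpha$ and then a limit in the switching parameter $\gamma$. Its proof bounds the lower and upper limits in $\alpha$, and we state the result in that form. Appendix C shows that this reading is necessary, since the inner limit need not exist at fixed $\gamma$.

### B. Results and Methodology

*Converse:* We use the usual change of measure.

*Achievability:* We attach to each observation the coin tossed just after it, so that the noise of an arm, including its sluggishness, is a single random walk. Outside an event of summable probability, these walks stay small up to time $n$. From there the argument is deterministic. Convexity gives

$$|\text{log likelihood ratio}-\text{accumulated relative entropy}|\le \varepsilon\cdot\text{accumulated relative entropy}+O(\log^4 n)$$

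against every competing parameter, however distant. A relative error survives an infimum over an arbitrary set, so we never need continuity of the max-min problem. The additive error is smaller than any power of $n$, so forced exploration at any polynomial rate makes the estimate consistent. A count of the arm choices then gives the optimal proportions.

### C. Closely related prior works

The modified likelihood ratio and slowed switching come from Vaidhiyan and Sundaresan [3], [4]. The sampling rule adapts the D-tracking rule of Garivier and Kaufmann [5].

The proof in [1] (we refer to the arXiv text) uses continuity of infima of relative entropies, the tracking lemma of [5], Burkholder's inequality, and an analysis of geometric run lengths. It establishes a chain of almost sure limits and then makes a second, quantitative pass to get uniform integrability. Two of its steps also need repair. Its Appendix C places the unconstrained estimate in $\Theta_l$, which can fail for sets of lower dimension, and its Appendix E exchanges an infimum with a sum over arms. Neither step has a counterpart here.

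Other general analyses concern different policies. Degenne and Koolen [6] avoid continuous selections by tracking cumulative weights, and point out that D-tracking can fail when the optimal weights are not unique. Poiani et al. [7] give nonasymptotic bounds for cumulative tracking with bounded, scalar, sub-Gaussian families. Degenne and Serré [8] find the optimal delay in dominated models using an algorithm that learns a block design. Their constant has to be identified with $D^*$ separately.

Several of our tools are borrowed. The converse follows Kaufmann et al. [9], and admissibility is the method of mixtures [10]. Summing the failure probabilities of good events over a window of times is done in [5], [7]. Bounding each arm's surplus and using that the surpluses sum to zero is also in [5], and inspecting the last choice of an arm is a standard bandit device. We use the table representation of a bandit [11, Sec. 4.6]. As in [1], we bound a mixture from below by restricting it to a small ball. Lemma 1 is a local form of the Fenchel–Young inequality.

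### D. Our contributions

- One uniform comparison, (9) below, replaces the separate treatments of the numerator, the denominator and the estimate.
- One counting observation, (7) below, replaces the analysis of run lengths.
- The expected delay is bounded in a single pass, with no almost sure limits and no uniform integrability.

### E. Organisation of the paper

Sections II and III give the preliminaries and the model. Section IV proves the lower bound. Section V describes the policy and states the theorem, whose proof is completed in Appendices A and B. Appendix C concerns only the wording of the theorem and is not used in the proof.

## II. Preliminaries: Exponential family basics

Consider a minimal exponential family with densities
$$h(x)\exp\big(\theta^T\mathbf T(x)-\mathcal A(\theta)\big),\qquad \theta\in\Psi,$$
where $\Psi\subset\mathbb R^d$ is open and convex. The function $\mathcal A$ is $C^2$ with positive definite Hessian. Under a parameter $\eta\in\Psi$, the statistic $\mathbf T$ has mean $\kappa=\nabla\mathcal A(\eta)$. Its moment generating function is finite near zero because $\Psi$ is open. The relative entropy
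$$D(\eta\|\theta)=\mathcal A(\theta)-\mathcal A(\eta)-(\theta-\eta)^T\kappa$$
is convex and $C^2$ in $\theta$, and it is positive except at $\theta=\eta$.

**Lemma 1.** *Fix $\eta\in\Psi$. There are $B,r>0$ such that, for all $\theta\in\Psi$ and all $\|v\|\le r$,*
$$|(\theta-\eta)^Tv|\le D(\eta\|\theta)+B\|v\|^2 .$$

*Proof:* For small $v$, the inverse function theorem gives $\theta_v\in\Psi$ with $\nabla\mathcal A(\theta_v)=\kappa+v$ and $\|\theta_v-\eta\|\le B\|v\|$. The concave function $\theta\mapsto(\theta-\eta)^Tv-D(\eta\|\theta)$ has zero gradient at $\theta_v$. Its maximum over $\Psi$ is therefore attained there, and is at most $(\theta_v-\eta)^Tv\le B\|v\|^2$. The same applies to $-v$. ∎

## III. Problem Model and Preview of the Main Result

### A. Problem Model

Arm $i$ has a family as above, described by $\mathbf T_i$, $\mathcal A_i$ and $\Psi_i$. Put $\Omega=\Psi_1\times\dots\times\Psi_K$. The hypotheses $\Theta_1,\dots,\Theta_M\subset\Omega$, with $M\ge2$, are nonempty and disjoint, and each is open in its affine hull. Write $\Theta_{-l}=\bigcup_{m\ne l}\Theta_m$.

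Throughout, $\eta\in\Theta_l$ is the true parameter, $\kappa_i=\nabla\mathcal A_i(\eta_i)$, and $P$ and $E$ refer to $\eta$.

At time $t$ a policy chooses an arm $a_t$, using the past and its own randomisation, and observes $x_t$. After $\tau$ observations it stops and announces $\delta$. It is *admissible*, or belongs to $\Pi(\alpha)$, if
$$P_\theta(\tau<\infty,\ \delta\ne m)\le\alpha\qquad\text{for all } m \text{ and all }\theta\in\Theta_m .$$
One may also count a failure to stop as an error. Appendix C explains why our result covers that convention too.

Let $N_i(t)$ be the number of observations of arm $i$ up to time $t$, and $Y_i(t)$ the sum of their sufficient statistics. Apart from factors free of $\theta$, the likelihood is
$$f_t(\theta)=\exp\sum_i\big(\theta_i^TY_i(t)-N_i(t)\mathcal A_i(\theta_i)\big).$$
Define the log likelihood ratio and the accumulated relative entropy by
$$\Lambda_t(\theta)=\log\frac{f_t(\eta)}{f_t(\theta)},\qquad I_t(\theta)=\sum_iN_i(t)D(\eta_i\|\theta_i).$$
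Direct substitution gives
$$\Lambda_t(\theta)=I_t(\theta)-\sum_i(\theta_i-\eta_i)^T\big(Y_i(t)-N_i(t)\kappa_i\big).\tag{1}$$
The density of $P_\theta$ with respect to $P$, on the history up to time $t$, is $e^{-\Lambda_t(\theta)}$. In particular, this process is a $P$-martingale of mean one.

### B. Costs

Moving from arm $a$ to arm $a'$ costs $g(a,a')\in[0,g_{\max}]$, where $g(a,a)=0$ and $g_{\max}<\infty$. The total cost is
$$C(\pi)=\tau+\sum_{t=1}^{\tau-1}g(a_t,a_{t+1}).$$

### C. A preview of the main result

We shall see that $\inf_{\pi\in\Pi(\alpha)}E[C(\pi)]/\log(1/\alpha)\to1/D^*$ as $\alpha\downarrow0$, where
$$D^*=D^*(\eta)=\sup_{\lambda}\ \inf_{\theta\in\Theta_{-l}}\ \sum_i\lambda_iD(\eta_i\|\theta_i)\tag{2}$$
and $\lambda$ ranges over probability vectors on the arms.

## IV. The Converse (Lower bound on delay)

**Proposition 2.** *If $\pi\in\Pi(\alpha)$ and $E[\tau]<\infty$, then*
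$$D^*\,E[\tau]\ge(1-\alpha)\log(1/\alpha)-\log2 .$$

*Proof:* Fix $\theta\in\Theta_{-l}$ and let $H=\{\tau<\infty,\delta=l\}$, so that $P(H)\ge1-\alpha$. By change of measure, $E[1_He^{-\Lambda_\tau(\theta)}]=P_\theta(H)\le\alpha$ and $E[e^{-\Lambda_\tau(\theta)}]\le1$. Hence
$$E\exp\big(1_H\log(1/\alpha)-\Lambda_\tau(\theta)\big)\le2 .$$
Jensen's inequality, followed by Wald's identity in (1), gives
$$(1-\alpha)\log(1/\alpha)-\log2\le E[\Lambda_\tau(\theta)]=\sum_iE[N_i(\tau)]\,D(\eta_i\|\theta_i).$$
The infimum of the right side over $\Theta_{-l}$ is at most $D^*E[\tau]$, because $\sum_iE[N_i(\tau)]=E[\tau]$. ∎

Since $C(\pi)\ge\tau$, it follows that
$$\liminf_{\alpha\downarrow0}\ \inf_{\pi\in\Pi(\alpha)}\frac{E[C(\pi)]}{\log(1/\alpha)}\ge\frac1{D^*}.\tag{3}$$
This includes the case $D^*=0$, in which the proposition forces $E[\tau]=\infty$ for small $\alpha$.

## V. The Sluggish and Modified GLR Test with Forced exploration

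### A. Continuous selection of the optimal sampling strategy

We make the same assumption as [1].

**Assumption A.** On each $\Theta_m$ there is a continuous map $\theta\mapsto\lambda^*(\theta)$ such that $\lambda^*(\theta)$ attains the supremum defining $D^*(\theta)$.

### B. Modified GLR statistic

Let $\mu_m$ be the conjugate prior on $\Theta_m$. It is a probability measure whose density, with respect to Lebesgue measure on the affine hull, is proportional to $\exp\sum_i(\theta_i^T\Upsilon_i-n_{0i}\mathcal A_i(\theta_i))$ for fixed hyperparameters $\Upsilon_i,n_{0i}$. We use only that this density is positive and continuous. Set
$$\tilde f_m(t)=\int f_t\,d\mu_m,\qquad \hat f_m(t)=\sup_{\Theta_m}f_t,\qquad Z_m(t)=\min_{m'\ne m}\log\frac{\tilde f_m(t)}{\hat f_{m'}(t)} .$$
As in the proofs of [1], $\hat f_m$ is the supremum whether or not it is attained.

Let $l^*(t)$ maximise $Z_m(t)$ over $m$, and let $\theta^*(t)$ maximise $f_t$ over $\Theta_{l^*(t)}$. When there is no maximiser, [1] uses an approximate one; for our proof any point of that set will do. Write $\hat\lambda(t)=\lambda^*(\theta^*(t))$.

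### C. Policy

The policy divides time into *runs*, each spent on one arm. Consecutive runs may use the same arm. Let $R_i(t)$ count the runs begun on arm $i$ at times up to $t$, and let $R(t)=\sum_iR_i(t)$. These are the active sample counts of [1]. Put $\varphi(j)=j^\beta-(\beta K)^{\beta/(1-\beta)}$.

---

**Policy $\pi_{SMF}(L,\gamma,\beta)$**, for $L\ge1$, $0<\gamma\le1$ and $0<\beta<1$.

Begin a run on arm $1$ at time $1$. After observation $t$:

- If $Z_{l^*(t)}(t)\ge\log((M-1)L)$, stop and announce $l^*(t)$.
- Otherwise draw an independent Bernoulli($\gamma$) coin $U_{t+1}$.
  - If $U_{t+1}=0$, continue the run, so that $a_{t+1}=a_t$.
  - If $U_{t+1}=1$, begin run number $j=R(t)+1$ at time $t+1$, on an arm
$$a_{t+1}\in\begin{cases}\arg\min_iR_i(t)&\text{if }\min_iR_i(t)<\varphi(j)\quad\text{(a forced run)},\\ \arg\max_i\{j\hat\lambda_i(t)-R_i(t)\}&\text{otherwise.}\end{cases}$$

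All ties between arms or hypotheses are broken uniformly at random.

---

The sampling rule does not involve $L$. In the analysis we let it continue forever, and $\tau$ is the first time the threshold is reached.

### D. Main Result

**Theorem 3.** *Let Assumption A hold, let $\eta\in\Theta_l$, and fix $0<\beta<1$. Write $\pi_{\alpha,\gamma}=\pi_{SMF}(1/\alpha,\gamma,\beta)$. Then $\pi_{\alpha,\gamma}\in\Pi(\alpha)$ for all $\alpha\in(0,1)$ and $\gamma\in(0,1]$, and*
$$\lim_{\alpha\downarrow0}\inf_{\pi\in\Pi(\alpha)}\frac{E[C(\pi)]}{\log(1/\alpha)}
=\lim_{\gamma\downarrow0}\liminf_{\alpha\downarrow0}\frac{E[C(\pi_{\alpha,\gamma})]}{\log(1/\alpha)}
=\lim_{\gamma\downarrow0}\limsup_{\alpha\downarrow0}\frac{E[C(\pi_{\alpha,\gamma})]}{\log(1/\alpha)}
=\frac1{D^*(\eta)} .$$
*In particular, the same holds along every sequence of tolerances $\alpha_n\to0$.*

*Proof:* We use two propositions, proved in Appendices A and B respectively.

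**Proposition 4 (Admissibility).** *$\pi_{SMF}(L,\gamma,\beta)\in\Pi(1/L)$.*

**Proposition 5 (Achievability).** *Let Assumption A hold and let $D^*>0$. Under $\pi_{SMF}(L,\gamma,\beta)$, $E[\tau]$ is finite for every $L$, and*
$$\limsup_{L\to\infty}\frac{E[\tau]}{\log L}\le\frac1{D^*},\qquad E[C]\le(1+\gamma g_{\max})E[\tau].$$

If $D^*=0$, then (3) and Proposition 4 show that all the limits are infinite. If $D^*>0$, then (3) and the two propositions place the lower and upper limits in $\alpha$, both for $\pi_{\alpha,\gamma}$ and for the infimum over $\Pi(\alpha)$, between $1/D^*$ and $(1+\gamma g_{\max})/D^*$. Let $\gamma\downarrow0$. ∎

## Appendix A: Proof of Proposition 4 on Admissibility

Fix $m\ne l$. The process
$$W_t=\frac{\tilde f_m(t)}{f_t(\eta)}=\int e^{-\Lambda_t}\,d\mu_m$$
is a nonnegative martingale of mean one. Ville's inequality states that such a martingale ever reaches a level $b$ with probability at most $1/b$. If the policy announces $m$ at time $t$, then
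$$W_t\ge \tilde f_m(t)/\hat f_l(t)\ge e^{Z_m(t)}\ge(M-1)L .$$
So each of the $M-1$ wrong decisions has probability at most $1/((M-1)L)$. ∎

## Appendix B: Achievability

### A. Counting runs

**Lemma 6.** *The following hold on every sample path.*

*(a) If $R(t)$ exceeds a constant depending only on $K$ and $\beta$, then $\min_iR_i(t)\ge\varphi(R(t)/2)$.*

*(b) Let $\lambda$ be a probability vector and $\zeta\ge0$. If $\hat\lambda_i(t)\le\lambda_i+\zeta$ for all $i$ and all $\sqrt n\le t\le n$, then*
$$|R_i(n)-\lambda_iR(n)|\le K(\sqrt n+n^\beta+\zeta n+1)\quad\text{for all } i.$$

*Proof:* (a) Write $R=R(t)\ge2$ and suppose $\min_iR_i(t)<\varphi(R/2)$. The counts and $\varphi$ are nondecreasing. So every run numbered $j\in(R/2,R]$ was forced, and went to an arm with fewer than $\varphi(R/2)\le R^\beta$ earlier runs. An arm can receive at most $R^\beta+1$ such runs. Hence $R/2\le K(R^\beta+1)$, which is false for large $R$.

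(b) Suppose the last run on arm $i$ begun by time $n$ started at time $t+1$. Then $R_i(n)=R_i(t)+1$, and its number is $j=R(t)+1\le R(n)\le n$. There are three cases.

- If $t<\sqrt n$, then $R_i(t)\le\sqrt n$.
- If the run was forced, then $R_i(t)<\varphi(j)\le n^\beta$.
- Otherwise $j\hat\lambda_i(t)-R_i(t)$ was the largest of $K$ numbers with sum $1$, so it was positive. Thus $R_i(t)<j\hat\lambda_i(t)\le\lambda_iR(n)+\zeta n$.

In each case $R_i(n)-\lambda_iR(n)\le\sqrt n+n^\beta+\zeta n+1$. This also holds if arm $i$ has had no run. These $K$ differences sum to zero, which gives the lower bound. ∎

### B. The good event

For each arm $i$, generate in advance i.i.d. pairs $(X_{i,k},U_{i,k})$, $k\ge1$, each made of an observation of that arm and an independent Bernoulli($\gamma$) coin. Do so independently across arms. When time $t$ is the $k$th visit to arm $i$, set $(x_t,U_{t+1})=(X_{i,k},U_{i,k})$. Every step reads a fresh pair, so the process has the right law. Put
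$$S_i(k)=\sum_{s\le k}\big(\mathbf T_i(X_{i,s})-\kappa_i\big),\qquad V_i(k)=\sum_{s\le k}(U_{i,s}-\gamma),$$
$$G_n=\big\{\|S_i(k)\|+|V_i(k)|\le\sqrt k\,\log^2n\ \text{ for all } i\text{ and all } k\le n\big\}.\tag{4}$$

Each scalar coordinate $\xi$ of an increment is centred and has a finite moment generating function near zero. Hence there are $c,u_0>0$ with $Ee^{u\xi}\le e^{cu^2}$ for $|u|\le u_0$. The Chernoff bound with $u=\pm u_0/\sqrt k$ gives
$$P\big(|\xi_1+\dots+\xi_k|>y\sqrt k\big)\le2e^{cu_0^2-u_0y}.$$
A union bound over arms, coordinates and $k\le n$ yields $P(G_n^c)=O(ne^{-c'\log^2n})$ for some $c'>0$. Therefore
$$\sum_nP(G_n^c)<\infty.\tag{5}$$

### C. Growth of the statistic

**Lemma 7.** *Let Assumption A hold, let $D^*>0$, and fix $\varepsilon\in(0,1)$. There is a nonrandom $n_0$ such that, for all $n\ge n_0$,*
$$Z_l(n)\ge(1-\varepsilon)^3D^*n\quad\text{on } G_n.\tag{6}$$

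*Proof:* Write $\lambda=\lambda^*(\eta)$. We work on $G_n$, with $n$ large and $\sqrt n\le t\le n$. The meaning of "large" and all $O(\cdot)$ and $o(\cdot)$ bounds are nonrandom and uniform in $t$ and $\theta$. They may depend on $\varepsilon,\gamma,\beta,\eta$ and the model.

*(i) Every arm is sampled often.* A run ends exactly when a coin shows $1$. So the number of ones among the first $N_i(t)$ coins of arm $i$ is the number of runs completed on that arm, which is $R_i(t)$ or $R_i(t)-1$. By (4),
$$R_i(t)=\gamma N_i(t)+O(\sqrt t\log^2n).\tag{7}$$
Summing over $i$ gives $R(t)\ge\gamma t/2$. Lemma 6(a) now gives
$$N_i(t)\ge R_i(t)\ge\varphi(\gamma\sqrt n/4)\ge n^{\beta/3}.\tag{8}$$

*(ii) The uniform comparison.* Let $k=N_i(t)$, so that $Y_i(t)-k\kappa_i=S_i(k)$. By (4) and (8), the vector $v=S_i(k)/(\varepsilon k)$ has norm at most $\varepsilon^{-1}n^{-\beta/6}\log^2n=o(1)$. Apply Lemma 1 to $v$ and multiply by $\varepsilon k$:
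$$|(\theta_i-\eta_i)^TS_i(k)|\le\varepsilon kD(\eta_i\|\theta_i)+\frac{B\|S_i(k)\|^2}{\varepsilon k}\le\varepsilon kD(\eta_i\|\theta_i)+\frac B\varepsilon\log^4n .$$
Summing over the arms in (1), we obtain
$$\boxed{\ |\Lambda_t(\theta)-I_t(\theta)|\le\varepsilon I_t(\theta)+O(\log^4n)\qquad\text{for all }\theta\in\Omega.\ }\tag{9}$$

*(iii) The statistic.* By definition,
$$Z_l(t)=\log\int e^{-\Lambda_t}\,d\mu_l+\inf_{\Theta_{-l}}\Lambda_t .$$
On the ball of radius $1/n$ about $\eta$ we have $I_t=O(1)$, since each $D(\eta_i\|\cdot)$ is locally Lipschitz and vanishes at $\eta_i$. So $\Lambda_t=O(\log^4n)$ there, by (9). As $\Theta_l$ is relatively open, this ball has $\mu_l$-mass at least a constant times $n^{-q}$, where $q$ is the dimension of the affine hull of $\Theta_l$. The first term is therefore at least $-O(\log^4n)$.

For the second term, suppose $w\ge0$ and $N_i(t)\ge w\lambda_i$ for all $i$. Since $\lambda$ attains the supremum in (2), $I_t\ge wD^*$ on $\Theta_{-l}$. Using (9) again,
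$$N_i(t)\ge w\lambda_i\ \text{ for all } i\quad\Longrightarrow\quad Z_l(t)\ge(1-\varepsilon)wD^*-O(\log^4n).\tag{10}$$

*(iv) The estimate.* By (8) we may take $w=n^{\beta/3}$ in (10), so $Z_l(t)>0$. For $m\ne l$ this gives $\tilde f_m\le\hat f_m<\tilde f_l\le\hat f_l$, and so $Z_m(t)<0$. Hence $l^*(t)=l$.

Let $\mathcal B$ be a fixed closed ball about $\eta$, small enough that $\mathcal B\subset\Omega$ and $\mathcal B\cap\Theta_l=\mathcal B\cap\operatorname{aff}(\Theta_l)$. The function $\theta\mapsto\sum_iD(\eta_i\|\theta_i)$ has a positive minimum $b$ on the boundary of $\mathcal B$. Being convex and zero at $\eta$, it is at least $b$ outside $\mathcal B$. By (8) and (9), for large $n$,
$$\Lambda_t(\theta)\ge(1-\varepsilon)b\,n^{\beta/3}-O(\log^4n)>0\qquad\text{for all }\theta\in\Omega\setminus\mathcal B .$$
Thus every point outside $\mathcal B$ has smaller likelihood than $\eta$. Since $\mathcal B\cap\Theta_l$ is compact, $f_t$ attains its maximum over $\Theta_l$, and $\theta^*(t)\in\mathcal B$. The ball can be arbitrarily small, so Assumption A gives $\hat\lambda(t)=\lambda+o(1)$.

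*(v) The proportions.* Lemma 6(b) now gives $R_i(n)=\lambda_iR(n)+o(n)$. By (7) at $t=n$, this says $N_i(n)=\lambda_in+o(n)$. So $N_i(n)\ge(1-\varepsilon)n\lambda_i$ for all $i$ and large $n$, the case $\lambda_i=0$ being trivial. Taking $w=(1-\varepsilon)n$ in (10) proves (6). ∎

### D. Proof of Proposition 5

Fix $\varepsilon\in(0,1)$ and let
$$n_1=\max\left\{n_0,\left\lceil\frac{\log((M-1)L)}{(1-\varepsilon)^3D^*}\right\rceil\right\}.$$
For $n\ge n_1$, Lemma 7 shows that $\tau\le n$ on $G_n$. Hence
$$E[(\tau-n_1)_+]=\sum_{n\ge n_1}P(\tau>n)\le\sum_nP(G_n^c).\tag{11}$$
The last sum is finite by (5), and neither it nor $n_0$ depends on $L$. So $E[\tau]<\infty$ and $\limsup_LE[\tau]/\log L\le1/((1-\varepsilon)^3D^*)$. Let $\varepsilon\downarrow0$.

A switch after time $t$ requires both $\tau>t$ and $U_{t+1}=1$, and these events are independent. The expected switching cost is therefore at most $g_{\max}\gamma\sum_{t\ge1}P(\tau>t)\le g_{\max}\gamma E[\tau]$. ∎

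This completes the proof of Theorem 3.

## Appendix C: Two Remarks on the Statement

### A. Counting a failure to stop as an error

This convention shrinks $\Pi(\alpha)$, so the converse is unaffected. If $D^*>0$ at every parameter, then $\pi_{SMF}$ stops almost surely by Proposition 5, and Theorem 3 holds unchanged.

Suppose instead that $D^*(\eta)=0$ for some $\eta\in\Theta_l$, as happens on $\Theta_1$ when $\Theta_1=\{\theta_1=\theta_2\}$ and $\Theta_2=\{\theta_1\ne\theta_2\}$. Then the smaller class is empty for $\alpha<1/2$. Indeed, a member would have $P(\tau\le n,\delta=l)>1/2$ for some $n$. Uniform weights in (2) show that $\sum_iD(\eta_i\|\theta_i)$ can be made arbitrarily small with $\theta\in\Theta_{-l}$. The relative entropy between the two laws of the first $n$ steps is at most $n$ times this sum. Pinsker's inequality then gives $P_\theta(\tau\le n,\delta=l)>\alpha$ for some such $\theta$, a contradiction.

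### B. The limit at fixed $\gamma$ need not exist

Take two unit-variance Gaussian arms with unit switching cost. Let $\Theta_1=\{(u,u):u>0\}$, $\Theta_2=\{(u,u):u<0\}$ and $\eta=(1,1)$. Then $D^*=1/2$, and all weights are optimal at every parameter. So Assumption A holds with $\lambda_1^*(u,u)=\frac12+\psi(u-1)$, where $\psi:\mathbb R\to[0,\frac12]$ is continuous and
$$\psi(x)=x^4\max\{0,\ \sin\log\log(1/|x|)\}\quad\text{for small } x\ne0 .$$

The observations are i.i.d. whichever arms are chosen. Write $1+\xi_t$ for the mean of the first $t$. By (5), the Borel–Cantelli lemma and the proof of Lemma 7, almost surely for all large $t$ no run is forced and $\hat\lambda_1(t)=\frac12+\psi(\xi_t)$. Also $t\psi(\xi_t)\to0$ almost surely.

The rule compares $R_1(t)-R_2(t)$ with $2j\psi(\xi_t)$, which eventually lies in $[0,1)$. It thus chooses the arm with fewer runs. When the counts are equal, it chooses arm 1 if $\psi(\xi_t)>0$ and tosses a fair coin if $\psi(\xi_t)=0$. So the runs eventually come in pairs, one on each arm. While $\psi(\xi_t)>0$, every run starts with a switch. While $\psi(\xi_t)=0$, the second run of each pair does, and the first does with probability $1/2$.

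Since $\sqrt t\,\xi_t$ is standard normal, $\log\log(1/|\xi_t|)-\log\log\sqrt t\to0$ in probability. On $\sqrt n\le t\le n$, the quantity $\log\log\sqrt t$ varies by only $\log2<\pi/2$. Along integers $n$ with $\sin\log\log\sqrt n\to1$, the expected number of $t\le n$ with $\psi(\xi_t)=0$ is therefore $o(n)$. The expected number of switches by time $n$ is then $\gamma n+o(n)$. Along integers with $\sin\log\log\sqrt n\to-1$, it is likewise $3\gamma n/4+o(n)$.

Finally take $L=e^{n/2}$. Proposition 2 and (11) give $E|\tau-n|=o(n)$. Hence, for every $\gamma\in(0,1]$, the ratio $E[C]/\log L$ has the two distinct limit points $2(1+\gamma)$ and $2(1+3\gamma/4)$.

## References

[1] G. R. Prabhu, S. Bhashyam, A. Gopalan, and R. Sundaresan, "Sequential multi-hypothesis testing in multi-armed bandit problems: An approach for asymptotic optimality," arXiv:2007.12961, 2020; *IEEE Trans. Inf. Theory*, vol. 68, no. 7, pp. 4790–4817, 2022.

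[2] H. Chernoff, "Sequential design of experiments," *Ann. Math. Statist.*, vol. 30, no. 3, pp. 755–770, 1959.

[3] N. K. Vaidhiyan and R. Sundaresan, "Learning to detect an oddball target," *IEEE Trans. Inf. Theory*, vol. 64, no. 2, 2018.

[4] N. K. Vaidhiyan and R. Sundaresan, "Active search with a cost for switching actions," arXiv:1505.02358, 2015.

[5] A. Garivier and E. Kaufmann, "Optimal best arm identification with fixed confidence," in *Proc. COLT*, 2016.

[6] R. Degenne and W. M. Koolen, "Pure exploration with multiple correct answers," arXiv:1902.03475, 2019.

[7] R. Poiani, M. Bernasconi, and A. Celli, "Non-asymptotic analysis of (Sticky) Track-and-Stop," arXiv:2505.22475, 2025.

[8] R. Degenne and G. Serré, "The optimal rates of sequential testing and bandit identification," arXiv:2612.05673, 2026.

[9] E. Kaufmann, O. Cappé, and A. Garivier, "On the complexity of best-arm identification in multi-armed bandit models," *J. Mach. Learn. Res.*, vol. 17, pp. 1–42, 2016.

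[10] H. Robbins, "Statistical methods related to the law of the iterated logarithm," *Ann. Math. Statist.*, vol. 41, no. 5, pp. 1397–1409, 1970.

[11] T. Lattimore and C. Szepesvári, *Bandit Algorithms*. Cambridge University Press, 2020.
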